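\documentclass[10pt,reqno]{amsart}
\usepackage[margin=22mm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\I}{\mathbf 1}
\newcommand{\e}{\varepsilon}
\newcommand{\sL}{\mathcal L}
\newcommand{\sE}{\mathcal E}
\newcommand{\sI}{\mathcal I}
\newcommand{\V}{\mathcal V}
\newcommand{\dd}{\mathfrak d}
\newcommand{\jx}{\langle\xi\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Sharp high-order rates for symmetric L\'evy type operators]{Sharp high-order rates of periodic homogenization for symmetric L\'evy type operators with measurable coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

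\begin{abstract}
Chen, Chen, Kumagai and Wang recently constructed two-scale expansions of every order for the resolvent of a periodic symmetric L\'evy-type operator. Their gain per order depends on the scaling regime and can be as weak as $1/\log\log(1/\e)$. We construct expansions for every symmetric jumping density and every measurable elliptic coefficient. The gain per order is $\e^{\alpha\wedge1}$ for power tails of index $\alpha$, and it is $\e$ throughout the critical and diffusive regimes. The estimates hold in $L^2$, in energy and, under a mild condition on small jumps, in $L^\infty$. The $L^2$ rates are attained. We also approximate the resolvent in operator norm up to the inverse time scale, and we show that for $\alpha=1$ the rate of convergence to the limit is exactly $\e$, with no logarithm.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setting and background}
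Our object is the operator
\[
\sL f(x)={\rm p.v.}\int_{\R^d}(f(x+z)-f(x))K(x,x+z)j(z)\,dz .
\]
The coefficient $K$ is measurable and $\Z^d$-periodic in each variable, the density $j$ is nonnegative and even, and
\begin{equation}\label{standing}
K(x,y)=K(y,x),\qquad 0<K_1\le K\le K_2<\infty,\qquad 0<\int(1\wedge|z|^2)j(z)\,dz<\infty .
\end{equation}
Nothing else is assumed unless we say so.

Fix $\lambda>0$ and a time scale $\varphi=\varphi(\e)$ with $\varphi(\e)\to\infty$ as $\e\to0$. We only consider those $\e\in(0,1)$ for which
\[
\mu:=\lambda/\varphi(\e)\le1 .
\]
Let $\sL_\e$ be the self-adjoint generator in $L^2(\R^d)$ of the Dirichlet form
\[
\sE_\e(u,u)=\frac{\varphi(\e)}2\iint|u(x+\e z)-u(x)|^2K(x/\e,x/\e+z)j(z)\,dz\,dx ,
\]
taken on its maximal domain. The operator $\sL$ is defined in the same way, with $\e=\varphi=1$. Put $G_\lambda^\e=(\lambda-\sL_\e)^{-1}$ and $u_\e=G^\e_\lambda h$. The operator $\lambda G_\lambda^\e$ is a contraction for the norms of $L^2$ and $L^\infty$.

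Depending on the tail of $j$, the operators $\sL_\e$ converge to an $\alpha$-stable generator (subcritical regime), to a Brownian generator on a non-diffusive time scale (critical regime), or to a Brownian generator with $\varphi=\e^{-2}$ (supercritical regime); see \cite{CCKW21,KPZ,PZ}. We write $\bar\sL$ for the limit and $\bar G_\lambda$ for its resolvent.

The closest earlier work is that of Chen, Chen, Kumagai and Wang \cite{CCKW}. In each regime they construct an $n$-th order expansion $\tilde u_n^\e$ and prove \cite[Theorems 2.2, 2.5, 2.6]{CCKW}
\begin{equation}\label{old}
\|u_\e-\tilde u^\e_n\|_{2}\le C(n,h)\,\Xi(\e)^n
\end{equation}
for smooth decaying $h$. They assume that $K\in C^1_b$, that the periodic Poisson equation for $\sL$ has a $C^1$ estimate (or a H\"older estimate, in a variant), and that $j$ obeys pointwise tail bounds. The explicit factor $\Xi(\e)$ includes the speed at which the rescaled kernel approaches its limit, and this speed may be very slow.

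Estimates in operator norm are due to Piatnitski, Sloushch, Suslina and Zhizhina. For $j(z)=|z|^{-d-\alpha}$ and measurable $K$ they prove in \cite{PSSZ24} that $\|G^\e_\lambda-\bar G_\lambda\|$ is $O(\e^\alpha)$, $O(\e|\log\e|^2)$ or $O(\e^{2-\alpha})$, according as $\alpha<1$, $\alpha=1$ or $1<\alpha<2$. In the last case, correctors reduce the error to $O(\e)$ \cite{PSSZ26}. For integrable $j$ with a finite fourth moment they reach $O(\e^2)$ with a corrector \cite{PSSZ23}. Dirichlet problems are treated in \cite{CCKW24} and by Kim, Nowak and Weidner \cite{KNW}, whose rate for $\alpha=1$ is $\e|\log\e|^{3/2}$.

We replace \eqref{old} by the estimate
\[
\|u_\e-u^\e_n\|_{2}\le\lambda^{-1}(C\rho(\e))^{n+1}\|h\|_{H^{n+1}},
\]
which holds under \eqref{standing} alone. Here $u_n^\e$ is the expansion with $n$ correctors defined in \eqref{un}, and
\begin{equation}\label{rho}
\rho(\e)=\e+\mu+\sup_{\e\le t\le1}\frac{\e}{t}\Psi(t)+\tau(\e),
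\end{equation}
where
\[
\Psi(t)=\int(1\wedge t^2|z|^2)j(z)\,dz,\qquad
\tau(t)=\sup_{|w|\le1}\int_{|z|>2}(1\wedge t|z|)\,|j(z+w)-j(z)|\,dz .
\]
For $\e\le t\le1$ we have $\frac\e t(1\wedge t^2|z|^2)\le\min\{1,\e|z|,\e|z|^2\}$. Bounding $\tau$ by the triangle inequality, we get
\begin{equation}\label{rhostar}
\rho(\e)\le C\rho_*(\e),\qquad \rho_*(\e):=\e+\mu+\int_{|z|>1}(1\wedge\e|z|)j(z)\,dz .
\end{equation}
In particular $\rho(\e)\to0$ for every kernel.

\subsection{Three typical examples}
We take the kernels of \cite[Examples 1.3--1.5]{CCKW}. Thus $j(z)=|z|^{-d-\alpha_0}$ for $|z|\le2$, where we allow any $\alpha_0\in(0,2)$. The time scales are those of \cite{CCKW}, and all of them satisfy $\varphi(\e)\asymp1/\Psi(\e)$. In each example, for every $K$ as in \eqref{standing}, every Schwartz function $h$ and small $\e$,
\begin{equation}\label{exrate}
\|u_\e-u_n^\e\|_2+\|u_\e-u_n^\e\|_\infty\le C(n,h)\rho(\e)^{n+1},\qquad n\ge1 .
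\end{equation}
In each example there are also a smooth $K$ and a Schwartz function $h$ for which $\|u_\e-u_n^\e\|_2\asymp\rho(\e)^{n+1}$ for every $n$.

\begin{example}\label{ex1}
Let $j(z)=|z|^{-d-\alpha}$ for $|z|>2$. The gains per order are as follows.
\[
\begin{array}{c|ccccc}
 &0<\alpha<1&\alpha=1&1<\alpha<2&\alpha=2&\alpha>2\\ \hline
\text{gain in \cite{CCKW}}&\e^\alpha&\e|\log\e|^2&\e^{2-\alpha}&|\log\e|^{-1}&\e^{1\wedge(\alpha-2)}\\
\rho(\e)&\e^\alpha&\e&\e&\e&\e
\end{array}
\]
For $\alpha<2$, the expansion of \cite{CCKW} itself satisfies $\|u_\e-\tilde u_n^\e\|_2=O(\e^{n(\alpha\wedge(2-\alpha))})$. This includes $\alpha=1$.
\end{example}

\begin{example}\label{ex2}
Let $j(z)=(\log|z|)^m|z|^{-d-\alpha}$ for $|z|>2$, with $m\in\R$. Then
\[
\rho(\e)\asymp\e^\alpha|\log\e|^m\ \ (\alpha<1),\qquad \rho(\e)\asymp\e|\log\e|^{m\vee0}\ \ (\alpha=1),\qquad\rho(\e)\asymp\e\ \ (\alpha>1).
\]
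For $\alpha\le2$, the gain in \cite[Example 1.4]{CCKW} is a negative power of $|\log\e|$ or of $\log|\log\e|$.
\end{example}

\begin{example}\label{ex3}
Let $0<\alpha<2$. For $|z|>2$, let $j(z)=(|z|^{d+\alpha}+|z|^{d+\alpha_1})^{-1}$ with $0<\alpha_1<\alpha$, or $j(z)=|z|^{-d-\alpha}+|z|^{-d-\alpha_1}$ with $\alpha_1>\alpha$. Then $\rho(\e)\asymp\e^{\alpha\wedge1}$. The gain in \cite{CCKW} contains the term $\e^{|\alpha-\alpha_1|}$.
\end{example}

\subsection{Remarks and novel contributions}
\begin{itemize}
\item[(i)] Up to the factor $\lambda$, each summand of $\rho_*$ occurs in the quantity $\xi_{2,\beta}(\e)$ of \cite{CCKW}, which is part of $\Xi(\e)$ in all three regimes. Hence $\rho\le C\Xi$ always. In the critical and supercritical regimes of \cite[Assumption 1.1]{CCKW} one has $\int_{|z|>1}|z|j<\infty$ and $1/\varphi\le C\Psi(\e)\le C\e$, so $\rho(\e)\asymp\e$.

\item[(ii)] The expansion $u_n^\e$ differs from $\tilde u_n^\e$. Both use only cell problems for $\sL$ and translation-invariant equations on $\R^d$. The difference is that we solve one equation with an $\e$-dependent symbol, instead of iterating $\bar G_\lambda$. Remark \ref{compare} explains why a change is needed. Theorem \ref{thm6} treats $\tilde u_n^\e$ too, and gives \eqref{old} without the regularity hypotheses on $K$ and on the Poisson equation.

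\item[(iii)] With one corrector we approximate $G_\lambda^\e$ in operator norm with error of order $1/\varphi(\e)$, for every kernel. For $1<\alpha<2$ this is $\e^\alpha$, against $\e$ in \cite{PSSZ26}. In the diffusive case it is $\e^2$ under a second moment, against a fourth moment and integrability of $j$ in \cite{PSSZ23}. We also remove the factor $|\log\e|^2$ from the theorem of \cite{PSSZ24}, and prove a matching lower bound for $\alpha\le1$. We do not treat bounded domains.

\item[(iv)] Several tools are borrowed. The reduction to Bloch fibres follows \cite{BS,PSSZ24}. Approximate Bloch waves of high order appear in \cite{COV,BG}, and Schur complements are used for homogenization in \cite{Bou}. Defining a higher-order effective operator by the energy of a truncated ansatz is an idea of \cite{SC}, and optimal truncation is used in \cite{KMS}. For pure powers with $1<\alpha<2$, the linear bound on the fibre forms in Lemma \ref{lb} is in \cite{PSSZ24}. A cancellation from periodicity like the one in that lemma is used for the first corrector in \cite{KNW}. What we add are bounds on the fibre forms for arbitrary kernels, and the upper and lower estimates of every order that follow from them.
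\end{itemize}

Section \ref{s2} states the theorems. Section \ref{s3} contains the estimates on the torus, and Section \ref{s4} proves the theorems and the examples. The appendix bounds the correctors in $L^\infty$.

\section{Main Results}\label{s2}

Functions are complex valued, and forms are antilinear in the second argument. The Fourier transform $\hat h$ is unitary, $\jx=(1+|\xi|^2)^{1/2}$, and $\|h\|_{H^s}=\|\jx^s\hat h\|_2$. Unless stated otherwise, $c$ and $C$ are positive constants depending only on $d,j,K_1,K_2$.

\subsection{Arbitrary jumping kernels}
Let
\[
\psi(\xi)=\int(1-\cos\xi\cdot z)j(z)\,dz,\qquad Q=[-\pi,\pi)^d,\qquad Q_\e=\e^{-1}Q .
\]
On $\T^d=\R^d/\Z^d$, write $\langle\cdot,\cdot\rangle$ for the $L^2$ product and $\hat v_k$ for the Fourier coefficients. Let $\V$ be the space of functions with
\[
\|v\|_\V^2:=\sum_{k\in\Z^d}(1+\psi(2\pi k))|\hat v_k|^2<\infty,
\]
and let $\V_0$ be its subspace of functions with mean zero. On $\T^d\times\R^d$ put $d\nu=K(y,y+z)j(z)\,dy\,dz$. In integrals against $\nu$ we abbreviate $v=v(y)$ and $v'=v(y+z)$. Given $\xi\in\R^d$, we always write $\theta=\e\xi$. Define Hermitian forms on $\V$ by
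\[
a_\theta(u,v)=\frac12\int(e^{i\theta\cdot z}u'-u)\overline{(e^{i\theta\cdot z}v'-v)}\,d\nu,\qquad q=a_\theta+\mu\langle\cdot,\cdot\rangle,\qquad b=q-a_0 .
\]
The form $a_0$ is that of $-\sL$ on the torus. It is coercive on $\V_0$ by Lemma \ref{l1}. Starting from $\chi_0=1$, define the correctors $\chi_k=\chi_k(\xi,\cdot)\in\V_0$ by the cell problems
\begin{equation}\label{chi}
a_0(\chi_k,v)=-b(\chi_{k-1},v),\qquad v\in\V_0,\ k\ge1 .
\end{equation}
Set $W_n=\chi_0+\dots+\chi_n$ and $\sigma_n(\xi)=\varphi\,q(W_n,W_n)$. Since $W_n$ has mean one, $\sigma_n\ge\lambda$. The $n$-th order expansion is
\begin{equation}\label{un}
u_n^\e(x)=(2\pi)^{-d/2}\int_{Q_\e}e^{i\xi\cdot x}\,W_n(\xi,x/\e)\,\frac{\hat h(\xi)}{\sigma_n(\xi)}\,d\xi,\qquad v_n^\e=u_\e-u_n^\e .
\end{equation}

\begin{theorem}\label{thm1}
Assume \eqref{standing}. There is a constant $C$, independent of $n,\e,\lambda,\varphi$ and $h$, such that for all $n\ge1$,
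\begin{align}
\|v_n^\e\|_2&\le\lambda^{-1}(C\rho(\e))^{n+1}\|h\|_{H^{n+1}},\label{L2}\\
\big(\lambda\|v_n^\e\|_2^2+\sE_\e(v_n^\e,v_n^\e)\big)^{1/2}&\le\lambda^{-1/2}(C\rho(\e))^{n}\|h\|_{H^{n}}.\label{energy}
\end{align}
\end{theorem}

\begin{remark}
If $\hat h$ has compact support, then $u_n^\e\to u_\e$ geometrically as $n\to\infty$, for each small fixed $\e$. Suppose instead that $e^{a\jx}\hat h\in L^2$ for some $a>0$. Using $\jx^m\le(m/ea)^me^{a\jx}$ and choosing $n+1=\lfloor a/(C\rho)\rfloor$, we get $\|v_n^\e\|_2=O(e^{-a/(C\rho(\e))})$.
\end{remark}

\begin{theorem}\label{thm2}
Assume in addition that for some $c_0,\alpha_0>0$,
\begin{equation}\label{sob}
\psi(\xi)\ge c_0|\xi|^{\alpha_0},\qquad|\xi|\ge1 .
\end{equation}
Then for all $n\ge1$ and $h\in L^2(\R^d)$,
\[
\|v_n^\e\|_\infty\le\lambda^{-1}(C\rho(\e))^{n+1}\int\jx^{n+1}|\hat h(\xi)|\,d\xi .
\]
\end{theorem}

The next theorem shows that \eqref{L2} gives the true error of the expansion.

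\begin{theorem}\label{thm3}
Suppose that for small $\e$ we have $\rho(\e)\asymp\e+1/\varphi(\e)$, and $\varphi(\e)\psi(\e\xi)\asymp1$ uniformly in $1\le|\xi|\le2$. Suppose also that $\psi$ is differentiable with nonzero gradient at $2\pi k$, for some $k\in\Z^d\setminus\{0\}$. Let
\[
K(x,y)=1+t\,(\cos2\pi k\cdot x+\cos2\pi k\cdot y)
\]
with $t>0$ sufficiently small. Then for every $n\ge1$ and every Schwartz function $h$ with $\hat h\ne0$ a.e.,
\[
\liminf_{\e\to0}\rho(\e)^{-n-1}\|v_n^\e\|_2>0 .
\]
\end{theorem}

\subsection{Estimates in operator norm}
Let $R\in[1,\infty]$, where $R=\infty$ is allowed only if $\int_{|z|>1}|z|j<\infty$. The classical corrector $\phi^R\in\V_0^d$ is the real solution of
\begin{equation}\label{phi}
a_0(\phi^R,v)=-\frac12\int_{|z|\le R}z\,\overline{(v'-v)}\,d\nu,\qquad v\in\V_0 .
\end{equation}
The right side is bounded on $\V_0$: use Cauchy--Schwarz on $\{|z|\le1\}$ and the first moment elsewhere. Put $W_\circ=1+i\theta\cdot\phi^R$. Define
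\[
T_\e g(x)=(2\pi)^{-d/2}\int_{Q_\e}e^{i\xi\cdot x}W_1(\xi,x/\e)\hat g(\xi)\,d\xi ,
\]
and let $\sigma_1(D)$ be the Fourier multiplier with symbol $\sigma_1$.

\begin{theorem}\label{thm4}
Under \eqref{standing},
\[
\frac{c}{\varphi(\e)}\le\big\|G^\e_\lambda-T_\e\,\sigma_1(D)^{-1}T_\e^*\big\|_{L^2\to L^2}\le\frac{C}{\varphi(\e)} .
\]
If moreover
\begin{equation}\label{mom}
\int\big(|\theta||z|\wedge|\theta|^2|z|^2\big)j(z)\,dz\le C\psi(\theta),\qquad\theta\in Q,
\end{equation}
then $W_1$ and $\sigma_1$ may be replaced by $W_\circ$ and $\varphi\,q(W_\circ,W_\circ)$, with $R=\infty$.
\end{theorem}

Condition \eqref{mom} holds if $j$ has a finite second moment, and for power tails with $1<\alpha<2$. The approximation then uses only the fixed corrector $\phi^\infty$.

Let $\bar K=\iint_{\T^d\times\T^d}K$. For $0<\alpha<2$, let $-\bar\sL_\alpha$ be the Fourier multiplier with symbol
\[
\bar\psi_\alpha(\xi)=\bar K\int(1-\cos\xi\cdot z)|z|^{-d-\alpha}\,dz .
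\]

\begin{theorem}\label{thm5}
Let $j(z)=|z|^{-d-\alpha}$ outside some ball, with $0<\alpha<2$, and let $\varphi=\e^{-\alpha}$. Then, with $C$ depending also on $\lambda$,
\[
\e^\alpha\big\|(1-\sL)^{-1}-(1-\bar\sL_\alpha)^{-1}\big\|_{L^2\to L^2}\le\big\|G_\lambda^\e-(\lambda-\bar\sL_\alpha)^{-1}\big\|_{L^2\to L^2}\le C\e^{\alpha\wedge(2-\alpha)} .
\]
So for $\alpha\le1$ the rate is exactly $\e^\alpha$, unless $\sL=\bar\sL_\alpha$.
\end{theorem}

For pure powers and $\alpha\neq1$, the upper bound is the result of \cite{PSSZ24}.

\subsection{Subcritical, critical and supercritical regimes}
We now return to the expansion of \cite{CCKW}. In each regime we specify a radius $R$, a limit symbol $\bar\psi$ and a defect $\delta(\e)$.
\begin{itemize}
\item[(i)] \emph{Subcritical.} Let $0<\alpha<2$, $R=1/\e$, $\bar\psi=\bar\psi_\alpha$, and
\[
\delta=\int(1\wedge|z|^2)\big|\varphi\e^{-d}j(z/\e)-|z|^{-d-\alpha}\big|\,dz+\e^{2-\alpha}+\varphi\rho^2 .
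\]
\item[(ii)] \emph{Critical.} Let $A$ be a nonnegative symmetric matrix, $R=1/\e$, $\bar\psi(\xi)=\frac12\bar K\,\xi\cdot A\xi$, and
\begin{align*}
\delta={}&\Big|\e^2\varphi\int_{|z|\le1/\e}(z\otimes z)j(z)\,dz-A\Big|+\varphi\int(1\wedge\e^4|z|^4)j(z)\,dz\\
&+\varphi\sup_{|w|\le1}\int_{|z|>5}(1\wedge\e^2|z|^2)|j(z+w)-j(z)|\,dz+\varphi\rho_*^2 .
\end{align*}
\item[(iii)] \emph{Supercritical.} Let $\int|z|^2j<\infty$, $\varphi=\e^{-2}$, $R=\infty$, and
\[
\bar\psi(\xi)=\frac12\int\big(\xi\cdot(z+\phi^\infty(y+z)-\phi^\infty(y))\big)^2d\nu,\qquad\delta=\int|z|^2(1\wedge\e^2|z|^2)j(z)\,dz .
\]
\end{itemize}
Put $\bar\sigma=\lambda+\bar\psi(\xi)$ and $Y(v)=\bar\sigma\langle1,v\rangle-\varphi\,q(W_\circ,v)$. Starting from $p_1=1/\bar\sigma$ and $f_0=0$, define $f_k\in\V_0$ and $p_{k+1}\in\mathbb C$ by
\begin{equation}\label{rec}
a_0(f_k,v)=p_kY(v)-b(f_{k-1},v)\quad(v\in\V_0),\qquad\bar\sigma p_{k+1}=p_kY(1)-b(f_k,1).
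\end{equation}
Let $\bar u_k(x)$ and $\phi_k(x,y)$ have Fourier transforms $p_k\hat h$ and $f_k\hat h$ in $x$, and set
\[
\tilde u_n^\e(x)=\sum_{k=1}^n\Big(\bar u_k(x)+\e\nabla\bar u_k(x)\cdot\phi^R(x/\e)+\varphi^{-1}\phi_k(x,x/\e)\Big).
\]
This is the expansion of \cite{CCKW}, with its cell problems written in weak form. Indeed, the functions $F_k^\e$ and $G_k^\e$ of \cite[Remark 2.1]{CCKW} have Fourier transforms $\hat hp_kY$ and $-\hat h\,b(f_k,\cdot)$.

\begin{theorem}\label{thm6}
In each of the cases {\rm(i)--(iii)}, if $\delta(\e)\le1$ then
\[
\|u_\e-\tilde u_n^\e\|_2\le C^n(\delta(\e)+\rho(\e))^n\|h\|_{H^{7n+d+2}},\qquad n\ge1 .
\]
Here $C$ may depend also on $\lambda$, $\alpha$ and $A$.
\end{theorem}

\begin{remark}\label{compare}
Under the hypotheses of \cite{CCKW} we have $\delta+\rho\le C\Xi$ for small $\e$. We indicate the corresponding terms in the notation of that paper.
\begin{itemize}
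\item In (i), the first two terms of $\delta$ are bounded by $\gamma_{1,\beta}$ and $\xi_0$.
\item In (ii), the first three are bounded by multiples of $\gamma_7$ (read with the factor $\e^2$, as in the proofs there), $\gamma_8+\e^{-1}\gamma_{3,\beta}$ and $\gamma_5$.
\item In both cases $\varphi\int_{|z|>1/\e}j$ is bounded, so $\varphi\rho_*^2\le C(\e^2\varphi\gamma_4^2+\varphi^{-1})$.
\item In (iii), $\delta\le\gamma_9$.
\end{itemize}
For $K\equiv1$, the Fourier transform of $u_\e-\tilde u_n^\e$ equals
\[
\Big(\frac{\bar\psi(\xi)-\varphi\psi(\e\xi)}{\lambda+\bar\psi(\xi)}\Big)^n\frac{\hat h(\xi)}{\lambda+\varphi\psi(\e\xi)} .
\]
So when the symbols converge only logarithmically, no $\tilde u_n^\e$ has a polynomial rate.
\end{remark}

\section{Preliminaries}\label{s3}

\subsection{Bloch decomposition}

\begin{lemma}\label{l1}
\begin{itemize}
\item[(1)] $\sqrt\psi$ is subadditive, and $c(1\wedge|\xi|^2)\le\psi(\xi)\le2\Psi(|\xi|)$. Also $\Psi(st)\le(1\vee s^2)\Psi(t)$ and $\tau(st)\le(1\vee s)\tau(t)$.
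\item[(2)] For $\theta\in Q$ we have $q(v,v)\le C\|v\|_\V^2$ on $\V$, $a_\theta(v,v)\ge c\|v\|_\V^2$ on $\V_0$, and $q(v,v)\ge\mu+K_1\psi(\theta)$ on $1+\V_0$.
\item[(3)] For all $\theta\in\R^d$ and $v\in\V$, $\|v\|_\V^2\le C(1+|\theta|^2)(\|v\|_2^2+a_\theta(v,v))$.
\item[(4)] If $j$ is $C^1$ outside a ball and $|z||\nabla j(z)|$ is integrable there, then $\tau(t)\le Ct$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Subadditivity follows from $2\psi(\xi)=\int|e^{i\xi\cdot z}-1|^2j$. Choose $\eta>0$ so that $j_\eta=j\I_{\{|z|>\eta\}}$ has positive integral. The function $\int(1-\cos\xi\cdot z)j_\eta$ is continuous and positive for $\xi\ne0$. By the Riemann--Lebesgue lemma it tends to $\int j_\eta$ at infinity. So $\psi\ge c$ on $\{|\xi|\ge1\}$. For $0<|\xi|<1$ use $\psi(\xi)\ge n^{-2}\psi(n\xi)$ with $n=\lceil1/|\xi|\rceil$. The remaining bounds hold for the integrands.

(2), (3) Parseval's identity in $y$ gives
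\[
K_1\sum_k\psi(\theta+2\pi k)|\hat v_k|^2\le a_\theta(v,v)\le K_2\sum_k\psi(\theta+2\pi k)|\hat v_k|^2 .
\]
By (1), $|\psi(\theta+2\pi k)^{1/2}-\psi(2\pi k)^{1/2}|\le\psi(\theta)^{1/2}\le C(1+|\theta|)$. Also $\psi(\theta+2\pi k)\ge c$ for $\theta\in Q$ and $k\ne0$. These facts give all the bounds; the one on $1+\V_0$ comes from the term $k=0$.

(4) The integral $\int_{|z|>2}|z||j(z+w)-j(z)|\,dz$ is bounded uniformly in $|w|\le1$. On a bounded region this follows from $\int_{|z|>1}j<\infty$, and outside it from the fundamental theorem of calculus.
\end{proof}

The triangle inequality gives $|a_\theta(v,v)^{1/2}-a_{\tilde\theta}(v,v)^{1/2}|\le C\psi(\theta-\tilde\theta)^{1/2}\|v\|_2$. So the forms, and the correctors built from them, depend continuously on $\xi$.

\begin{lemma}\label{bloch}
Let $Q'$ be a translate of $Q_\e$. The map
\[
\sI U(x)=(2\pi)^{-d/2}\int_{Q'}e^{i\xi\cdot x}U(\xi,x/\e)\,d\xi
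\]
is unitary from $L^2(Q'\times\T^d)$ onto $L^2(\R^d)$, and
\[
\lambda\|\sI U\|_2^2+\sE_\e(\sI U,\sI U)=\varphi\int_{Q'}q(U(\xi),U(\xi))\,d\xi .
\]
Consequently $G_\lambda^\e\sI F=\sI U$, where $\varphi\,q(U(\xi),v)=\langle F(\xi),v\rangle$ for all $v\in\V$.
\end{lemma}

\begin{proof}
If $U=\sum_kU_k(\xi)e^{2\pi ik\cdot y}$ is a finite sum, then $\widehat{\sI U}(\xi+2\pi k/\e)=U_k(\xi)$ for $\xi\in Q'$. The integral formula is continuous with values in $L^2_{\rm loc}$, so unitarity follows by density. Under $\sI$, multiplication by a bounded periodic $g(y)$ corresponds to multiplication by $g(x/\e)$. The map $U\mapsto e^{i\theta\cdot z}U(\xi,y+z)$ corresponds to translation by $\e z$. Apply this for fixed $z$ with $g(y)=K(y,y+z)^{1/2}$, and integrate against $j(z)\,dz$. This proves the identity of the forms, and the resolvents then correspond as stated.
\end{proof}

We take $Q'=Q_\e$ unless another cube is specified.

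\subsection{Bounds for the form $b$}

\begin{lemma}\label{avg}
Let $f\in L^1(\R^d)$, and let $g$ be bounded and periodic with mean $[g]$. Then
\[
\Big|\int f\,(g-[g])\Big|\le d\,\|g\|_\infty\min\Big\{\sup_{|w|\le1}\|f(\cdot+w)-f\|_1,\ \|\nabla^2f\|_1\Big\}.
\]
\end{lemma}

\begin{proof}
Let $Pf=\int_{[0,1]^d}f(\cdot+w)\,dw$. Then $\int(Pf)g=[g]\int f$ and $\int(I-P)f=0$. Hence the integral equals both $\int g\,(I-P)f$ and $\int g\,(I-P)^2f$. Bound the first by shifting one coordinate at a time. Bound the second by writing a second difference as a double integral of $\nabla^2f$.
\end{proof}

Let $\kappa(z)=\int_{\T^d}K(y,y+z)\,dy$. This function is periodic with mean $\bar K$, and $a_\theta(1,1)=\int(1-\cos\theta\cdot z)\kappa j$. For $0<\alpha<2$ we claim that
\begin{equation}\label{stable}
\Big|\int(1-\cos\theta\cdot z)\kappa(z)|z|^{-d-\alpha}\,dz-\bar\psi_\alpha(\theta)\Big|\le C_\alpha|\theta|^2,\qquad\theta\in\R^d .
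\end{equation}
To see this, take a smooth cutoff $\eta$ that vanishes for $|z|\le1$ and equals $1$ for $|z|\ge2$. The part of the difference with weight $1-\eta$ is $O(|\theta|^2)$. The function $f=\eta(z)(1-\cos\theta\cdot z)|z|^{-d-\alpha}$ satisfies $|\nabla^2f|\le C|\theta|^2|z|^{-d-\alpha}\I_{\{|z|\ge1\}}$. So Lemma \ref{avg} bounds the other part.

Next we separate the odd part of the small jumps. Define
\begin{gather*}
\dd(u,v)=-\frac i2\int_{|z|\le1}\sin(\theta\cdot z)(u'\bar v-u\bar v')\,d\nu,\qquad
Bu(y)=\mu u(y)+\int g_\theta(z)K(y,y+z)u(y+z)\,dz,\\
g_\theta(z)=\big(1-\cos\theta\cdot z-i\I_{\{|z|>1\}}\sin\theta\cdot z\big)j(z).
\end{gather*}
Norms of forms are taken on $\V\times\V$. Put
\[
N=\|b\|,\qquad\ell=\mu+\psi(\theta),\qquad r=\ell+|\theta|+\tau(|\theta|).
\]

\begin{lemma}\label{lb}
We have $b(u,v)=\dd(u,v)+\langle Bu,v\rangle$, and the following bounds hold.
\begin{itemize}
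\item[(1)] $\|\dd\|+\|B\|_{L^2\to L^2}+\|B\|_{L^\infty\to L^\infty}\le Cr$, and $N\le C\min\{r,\ \ell^{1/2}+\ell\}$.
\item[(2)] For every $\eta>0$, $|b(u,v)|\le r\,(\eta\|u\|_\V\|v\|_\V+C_\eta\|u\|_2\|v\|_2)$.
\item[(3)] $r\le C\rho(\e)\jx$ for $\xi\in Q_\e$, and $r\le C\rho(\e)\jx^2$ for all $\xi\in\R^d$.
\end{itemize}
The same is true for any real, bounded, symmetric and periodic $K$, without a sign condition.
\end{lemma}

\begin{proof}
The measure $\nu$ is invariant under $(y,z)\mapsto(y+z,-z)$. Expanding $a_\theta-a_0$ and using this symmetry, we get
\begin{equation}\label{bform}
b(u,v)=\mu\langle u,v\rangle+\int(1-\cos\theta\cdot z)u'\bar v\,d\nu-\frac i2\int\sin(\theta\cdot z)(u'\bar v-u\bar v')\,d\nu .
\end{equation}
Using the symmetry again on $\{|z|>1\}$ gives $b=\dd+\langle B\cdot,\cdot\rangle$.

Note that $u'\bar v-u\bar v'=(u'-u)\bar v-u\overline{(v'-v)}$. By Cauchy--Schwarz, the part of the last integral in \eqref{bform} over $\{z\in E\}$ is at most
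\begin{equation}\label{cs}
C\Big(\int_E\sin^2(\theta\cdot z)j(z)\,dz\Big)^{1/2}\|u\|_\V\|v\|_\V .
\end{equation}
Taking $E=\R^d$ and using $\sin^2\le2(1-\cos)$ gives $N\le C(\ell^{1/2}+\ell)$. Taking $E=\{|z|\le1\}$ gives $\|\dd\|\le C|\theta|$.

To bound $B$, note that $\int g_\theta=\psi(\theta)$, because $j$ is even. On $\{|z|>1\}$ we have $g_\theta=(1-e^{i\theta\cdot z})j$. So for $|w|\le1$,
\[
\|g_\theta(\cdot+w)-g_\theta\|_1\le2\int_{|z|\le3}|g_\theta|+\int_{|z|>2}|1-e^{i\theta\cdot z}||j(z+w)-j(z)|\,dz+|\theta|\int_{|z|>1}j\le Cr .
\]
By Lemma \ref{avg}, $|\int g_\theta g|\le Cr\|g\|_\infty$ for all bounded periodic $g$. By duality, the periodization $g_\theta^\#=\sum_kg_\theta(\cdot+k)$ has norm at most $Cr$ in $L^1(\T^d)$. Since $z\mapsto K(y,y+z)u(y+z)$ is periodic,
\[
|Bu(y)|\le\mu|u(y)|+\|K\|_\infty\int_{\T^d}|g^\#_\theta(z)||u(y+z)|\,dz .
\]
Young's inequality completes the proof of (1).

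For (2), split $\dd$ at $|z|=t$. By \eqref{cs}, the inner part has norm at most $\eta|\theta|$ if $t$ is small. The outer part is at most $C|\theta|\,\|u\|_2\|v\|_2\int_{|z|>t}j$.

For (3), we have $\mu+|\theta|+\tau(|\theta|)\le\rho\jx$, and it remains to bound $\Psi(|\theta|)$. If $|\theta|\le1$, then $\Psi(|\theta|)\le\rho\jx$ by \eqref{rho} and monotonicity. If $|\theta|>1$, then $\Psi(|\theta|)\le\Psi(1)|\theta|^2$. This is at most $C\e|\xi|$ on $Q_\e$, and at most $C\e|\xi|^2$ everywhere.
\end{proof}

In particular,
\begin{equation}\label{N}
N\le C,\qquad N^2\le C\ell,\qquad N\le C\rho(\e)\jx\qquad\text{for }\xi\in Q_\e .
\end{equation}

\subsection{Correctors}
Let $\xi\in Q_\e$. By Lemma \ref{l1}(2) there is a unique $W\in1+\V_0$ with $q(W,v)=0$ for all $v\in\V_0$. Put $s=q(W,W)$ and $s_n=q(W_n,W_n)=\sigma_n/\varphi$. Then $s\ge c\ell$, and
\begin{equation}\label{pyth}
q(W,V)=s,\qquad q(V,V)=s+q(V-W,V-W)\qquad\text{for }V\in1+\V_0 .
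\end{equation}

\begin{lemma}\label{schur}
Let $\xi\in Q_\e$.
\begin{itemize}
\item[(1)] The solution $U\in\V$ of $q(U,v)=\langle f,v\rangle$, $v\in\V$, is $U=s^{-1}\langle f,W\rangle W+Sf$, where $\|S\|_{L^2\to L^2}\le C$ and $S1=0$.
\item[(2)] For $n\ge0$, $\|\chi_n\|_\V\le(CN)^n$ and $\|W-W_n\|_\V\le(CN)^{n+1}$. In particular $\|W\|_\V\le C$.
\item[(3)] For $n\ge1$, $0\le(s_n-s)/s\le\min\{(CN)^{2n},(CN)^{n+1}\}$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Define $Sf\in\V_0$ by $q(Sf,v)=\langle f,v\rangle$ for $v\in\V_0$. Check the formula for $U$ by testing with $v\in\V_0$ and with $v=W$.

(2) The first bound follows from \eqref{chi} and coercivity. Summing \eqref{chi} gives $a_0(W_n,v)=-b(W_n-\chi_n,v)$ for $v\in\V_0$. Hence $q(W_n-W,v)=b(\chi_n,v)$. Take $v=W_n-W$ and use coercivity again.

(3) By \eqref{pyth} and (2), $0\le s_n-s\le C(CN)^{2n+2}$. Divide by $s\ge c\ell$ and use $N^2\le C\ell$ to get the first bound. The second follows from $N\le C$ and $2n\ge n+1$.
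\end{proof}

\begin{lemma}\label{classical}
For $\xi\in\R^d$ and $v\in\V_0$,
\[
J(v):=a_0(W_\circ-1,v)+b(1,v)=\int\big(1-e^{i\theta\cdot z}+i\theta\cdot z\,\I_{\{|z|\le R\}}\big)\bar v\,d\nu ,
\]
and $q(W_\circ,v)=J(v)+b(W_\circ-1,v)$.
\end{lemma}

\begin{proof}
By \eqref{phi} and \eqref{bform},
\[
J(v)=\int(1-\cos\theta\cdot z)\bar v\,d\nu+\frac i2\int\big(\sin\theta\cdot z-\theta\cdot z\,\I_{\{|z|\le R\}}\big)\overline{(v'-v)}\,d\nu .
\]
The factor in front of $\overline{(v'-v)}$ is odd and integrable against $j$. By the symmetry of $\nu$ we may replace $\overline{(v'-v)}$ by $-2\bar v$. The last identity is $q=a_0+b$.
\end{proof}

\section{Proofs of main results and examples}\label{s4}

\subsection{Arbitrary jumping kernels}

\begin{proof}[Proof of Theorem \ref{thm1}]
Write $h=h_1+h_2$ with $\hat h_1=\hat h\I_{Q_\e}$. Then $\sI^{-1}h_1=\hat h(\xi)$ does not depend on $y$. Lemmas \ref{bloch} and \ref{schur}(1) give
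\begin{equation}\label{err}
v_n^\e=\sI(\hat hE_n)+G_\lambda^\e h_2,\qquad
E_n=\frac1\varphi\Big(\frac Ws-\frac{W_n}{s_n}\Big)=\frac1{\sigma_n}\Big(W-W_n+\frac{s_n-s}{s}\,W\Big).
\end{equation}
Since $\sigma_n\ge\lambda$, Lemma \ref{schur} and \eqref{N} yield
\[
\|E_n\|_2\le\lambda^{-1}(C\rho\jx)^{n+1}.
\]
By \eqref{pyth} we also have
\[
\varphi\,q(E_n,E_n)=\frac1\varphi\Big(\frac1s-\frac1{s_n}\Big)=\frac1{\sigma_n}\,\frac{s_n-s}{s}\le\lambda^{-1}(C\rho\jx)^{2n}.
\]
By Lemma \ref{bloch}, the first term in \eqref{err} obeys \eqref{L2} and \eqref{energy}.

Outside $Q_\e$ we have $\rho\jx\ge\e|\xi|\ge1$, so $\|h_2\|_2\le\rho^m\|h\|_{H^m}$ for every $m\ge0$. The $L^2$ norm of $G_\lambda^\e h_2$ is at most $\lambda^{-1}\|h_2\|_2$, and its energy norm is at most $\lambda^{-1/2}\|h_2\|_2$. This finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
By Lemmas \ref{lb} and \ref{schur} and Proposition \ref{app}, there is $C_1\ge1$ such that $\omega=C_1\rho\jx$ satisfies
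\[
\|\chi_n\|_\infty\le\omega^n,\qquad\|W-W_n\|_\V\le\omega^{n+1},\qquad(s_n-s)/s\le\omega^{n+1}
\]
for all $\xi\in Q_\e$ and $n\ge1$. Let $\Omega=\{\xi:\omega\le1/2\}$, which is contained in $Q_\e$. This time write $h=h_1+h_2$ with $\hat h_1=\hat h\I_\Omega$. We use the bound $\|\sI U\|_\infty\le\int\|U(\xi)\|_\infty\,d\xi$.

On $\Omega$ we have $W=\sum_{k\ge0}\chi_k$. So $\|W\|_\infty\le2$ and $\|W-W_n\|_\infty\le2\omega^{n+1}$. By \eqref{err}, $\|E_n\|_\infty\le4\lambda^{-1}\omega^{n+1}$. This bounds the error for $h_1$.

Outside $\Omega$ we have $2\omega>1$, and we estimate the solution and the expansion separately. First,
\[
\|G_\lambda^\e h_2\|_\infty\le\lambda^{-1}\|h_2\|_\infty\le\lambda^{-1}\int(2\omega)^{n+1}|\hat h|\,d\xi .
\]
Second, on $Q_\e\setminus\Omega$ we have $\|W_n\|_\infty/\sigma_n\le\lambda^{-1}\sum_{k\le n}\omega^k\le2\lambda^{-1}(2\omega)^{n+1}$. Adding the three bounds proves the theorem.
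\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
In this proof constants may depend on $\lambda$ and on the constants in the hypotheses. Let $p=\nabla\psi(2\pi k)$. We take $\e$ small and $\xi$ in the set $\Omega=\{1\le|\xi|\le2,\ \xi\cdot p\ge|p|/2\}$. Put
\[
e_k(y)=e^{2\pi ik\cdot y},\qquad\Lambda=\psi(2\pi k),\qquad\Delta=\psi(2\pi k+\theta)-\Lambda .
\]
Then $\Delta\ge c\e$. By the hypotheses, $\Delta+\mu\ge c\rho$ and $\Delta+\psi(\theta)\ge c\rho$.

{\bf Step 1: the second corrector.}
Let $0<t\le1/4$; in this step the constants do not depend on $t$. The forms are affine in $t$, say $a_0=a^0+ta^1$ and $b=b^0+tb^1$. We have $\|a^1\|\le C$, and $\|b^0\|+\|b^1\|\le C\rho$ by Lemma \ref{lb}. The forms $a^0$ and $b^0$ are diagonal in the Fourier basis, so
\[
a^0(u,e_k)=\Lambda\langle u,e_k\rangle,\qquad b^0(u,e_k)=(\Delta+\mu)\langle u,e_k\rangle,\qquad b^0(1,v)=0\quad(v\in\V_0).
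\]
Hence $\|\chi_1\|_\V\le Ct\rho$ and $\|\chi_2\|_\V\le Ct\rho^2$. Integrating first in $y$, we find
\[
b^1(1,e_k)=\frac14\int(e^{i\theta\cdot z}-1)(e^{-i(\theta+2\pi k)\cdot z}-1)(1+e^{2\pi ik\cdot z})j(z)\,dz=\frac{\psi(\theta)+\Delta}2 .
\]
Now test \eqref{chi} with $e_k$. This gives
\[
\Lambda\langle\chi_1,e_k\rangle=-\tfrac t2(\psi(\theta)+\Delta)+O(t^2\rho),\qquad
\Lambda\langle\chi_2,e_k\rangle=-(\Delta+\mu)\langle\chi_1,e_k\rangle+O(t^2\rho^2).
\]
Therefore $|\langle\chi_2,e_k\rangle|\ge(ct-Ct^2)\rho^2$. Fix $t$ so small that $ct-Ct^2>0$.

{\bf Step 2: all correctors.}
Let $x_m=a_0(\chi_m,\chi_m)^{1/2}$. Since $b$ is Hermitian, \eqref{chi} gives, for $m\ge2$,
\[
x_m^2=|b(\chi_{m-1},\chi_m)|=|b(\chi_m,\chi_{m-1})|=|a_0(\chi_{m+1},\chi_{m-1})|\le x_{m+1}x_{m-1}.
\]
So $x_{m+1}/x_m\ge x_2/x_1\ge c\rho$, and $x_{n+1}^2\ge c_n\rho^{2n+2}$. To pass to the $L^2$ norm, use Lemmas \ref{lb}(2) and \ref{schur}(2):
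\[
c_n\rho^{2n+2}\le|b(\chi_n,\chi_{n+1})|\le C_n\eta\rho^{2n+2}+C_{n,\eta}\,\rho^{n+1}\|\chi_{n+1}\|_2 .
\]
Choosing $\eta$ small gives $\|\chi_{n+1}\|_2\ge c_n'\rho^{n+1}$.

{\bf Step 3: the error.}
By \eqref{err} and Lemma \ref{schur}, the mean-zero part of $\sigma_nE_n$ is
\[
\chi_{n+1}+(W-W_{n+1})+\frac{s_n-s}{s}(W-1)=\chi_{n+1}+O(\rho^{n+2})+O(\rho^{2n+1}).
\]
Also $\sigma_n\le C_n\varphi s\le C_n\varphi\,q(1,1)\le C_n$. Since $n\ge1$, we obtain $\|E_n\|_2\ge c_n''\rho^{n+1}$ on $\Omega$. Finally, $\|G_\lambda^\e h_2\|_2=O(\rho^{n+2})$ in \eqref{err}, and $\int_\Omega|\hat h|^2>0$. The unitarity of $\sI$ completes the proof.
\end{proof}

\subsection{Estimates in operator norm}

\begin{proof}[Proof of Theorem \ref{thm4}]
Let $V=W_1$, or $V=W_\circ$ if \eqref{mom} holds. We claim that
\[
\|V-W\|_\V\le C\ell\qquad\text{on }Q_\e .
\]
For $W_1$ this follows from Lemma \ref{schur}(2) and $N^2\le C\ell$. For $W_\circ$, Lemma \ref{classical} and \eqref{mom} give $|q(W_\circ-W,v)|\le C(\psi(\theta)+N|\theta|)\|v\|_\V$ for $v\in\V_0$. Both $N$ and $|\theta|$ are at most $C\ell^{1/2}$, so coercivity proves the claim.

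Put $s_V=q(V,V)$. By \eqref{pyth}, $0\le s_V-s\le C\ell^2$. Under $\sI$, the approximating operator acts on each fibre by $f\mapsto(\varphi s_V)^{-1}\langle f,V\rangle V$. By Lemma \ref{schur}(1), its distance from the fibre $G(\xi)$ of $G_\lambda^\e$ is at most
\[
\frac C\varphi\Big(1+\frac{\|V-W\|_2}{s}+\frac{s_V-s}{s^2}\Big)\le\frac C\varphi .
\]

For the lower bound, note that a rank-one operator annihilates some unit vector $f$ in the span of $1$ and $e^{2\pi iy_1}$. Cauchy--Schwarz for the form $\varphi q$ gives
\[
1=|\varphi\,q(G(\xi)f,f)|^2\le\langle f,G(\xi)f\rangle\;\varphi\,q(f,f)\le C\varphi\|G(\xi)f\|_2 .
\]
So the distance is at least $c/\varphi$ on every fibre. The same argument applies to any approximation whose fibres have bounded finite rank.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm5}]
Changing $j$ on a ball changes $\psi(\theta)$ and $a_\theta(1,1)$ by $O(|\theta|^2)$. Together with Lemma \ref{l1}, this shows that on $Q$,
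\[
\ell\asymp\bar s:=\mu+\bar\psi_\alpha(\theta)\asymp\mu+|\theta|^\alpha .
\]
Lemmas \ref{l1}(4) and \ref{lb}(1) give $N\le C(\ell+|\theta|)$. By \eqref{pyth}, $s=q(W,1)=\mu+a_\theta(1,1)+b(W-1,1)$. Hence \eqref{stable} and $\|W-1\|_\V\le CN$ yield
\[
|s-\bar s|\le C(|\theta|^2+N^2).
\]
The fibre of $(\lambda-\bar\sL_\alpha)^{-1}$ multiplies the $k$-th Fourier mode by $\e^\alpha(\mu+\bar\psi_\alpha(\theta+2\pi k))^{-1}$. It is therefore within $C\e^\alpha$ of the operator $f\mapsto\e^\alpha\bar s^{-1}\langle f,1\rangle1$. By Lemma \ref{schur}(1), the two fibres differ by at most
\[
C\e^\alpha\Big(1+\frac N\ell+\frac{|\theta|^2+N^2}{\ell^2}\Big)\le C\e^\alpha\Big(1+\frac{|\theta|}{\lambda\e^\alpha+|\theta|^\alpha}\Big)^2\le C\e^\alpha\max\{1,\e^{2-2\alpha}\}.
\]
This is the upper bound.

For the lower bound put $Z_\mu=(\mu-\sL)^{-1}-(\mu-\bar\sL_\alpha)^{-1}$. By dilation, the middle norm in the theorem equals $\e^\alpha\|Z_\mu\|$. Since $\mu\le1$, the operators
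\[
P=I-(1-\mu)(1-\sL)^{-1},\qquad\bar P=I-(1-\mu)(1-\bar\sL_\alpha)^{-1}
\]
are contractions. Moreover $PZ_\mu\bar P=(1-\sL)^{-1}\bar P-P(1-\bar\sL_\alpha)^{-1}=Z_1$. So $\|Z_\mu\|\ge\|Z_1\|$.
\end{proof}

\subsection{Subcritical, critical and supercritical regimes}

\begin{proof}[Proof of Theorem \ref{thm6}]
Here $\xi$ ranges over $\R^d$. Write $M=\jx$ and $\eta=\delta+\rho$.

{\bf Step 1: the functional $Y$ on $\V_0$.}
In cases (i) and (ii), $\delta\le1$ implies $\varphi\Psi(\e)\le C$. Lemma \ref{classical}, and Cauchy--Schwarz in \eqref{phi}, give
\begin{equation}\label{J}
|J(v)|\le C\Psi(\e)M^2\|v\|_\V,\qquad\|W_\circ-1\|_\V\le C\Psi(\e)^{1/2}M .
\end{equation}
All of this holds in case (iii) too, because there $\Psi(\e)\asymp\e^2\int|z|^2j$. Next, $\ell\le CM^2/\varphi$, so Lemma \ref{lb}(1) gives $N\le C\varphi^{-1/2}M^2$. By the last identity of Lemma \ref{classical},
\begin{equation}\label{Y0}
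|Y(v)|\le CM^3\|v\|_\V,\qquad v\in\V_0 .
\end{equation}

{\bf Step 2: the mean of $Y$.}
We have $Y(1)=\bar\psi(\xi)-\varphi a_\theta(1,1)-\varphi\,b(W_\circ-1,1)$. We show that
\begin{equation}\label{Y1}
|Y(1)|\le C\eta M^4 .
\end{equation}
The definition of $J$, \eqref{J}, Lemma \ref{lb} and $\Psi(\e)\le\rho$ give $\|W_\circ-1\|_\V\le C\rho M^2$. So in cases (i) and (ii),
\[
\varphi|b(W_\circ-1,1)|\le C\varphi\rho^2M^4\le C\delta M^4 .
\]

In case (i), $\varphi a_\theta(1,1)=\int(1-\cos\xi\cdot z)\kappa(z/\e)\varphi\e^{-d}j(z/\e)\,dz$. Replacing $\varphi\e^{-d}j(z/\e)$ by $|z|^{-d-\alpha}$ costs at most $C\delta M^2$. By \eqref{stable} and scaling, the resulting integral is $\bar\psi(\xi)+O(\e^{2-\alpha}M^2)$.

In case (ii), apply Lemma \ref{avg} to $f=(1-\cos\theta\cdot z)j$ and $g=\kappa$. Splitting at $|z|=5$, we find for $|w|\le1$ that
\[
\|f(\cdot+w)-f\|_1\le CM^2\Big(\e^2+\int_{|z|>5}(1\wedge\e^2|z|^2)|j(z+w)-j(z)|\,dz+\e\int_{|z|>1}(1\wedge\e|z|)j\Big)\le\frac{C\delta M^2}\varphi .
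\]
Thus $\varphi a_\theta(1,1)=\bar K\varphi\psi(\theta)+O(\delta M^2)$. Using $|1-\cos t-t^2/2|\le t^2\wedge t^4$ on $\{|z|\le1/\e\}$, and $1-\cos t\le2$ elsewhere, we get $\bar K\varphi\psi(\theta)=\bar\psi(\xi)+O(\delta M^4)$.

In case (iii), the same inequality gives $\varphi a_\theta(1,1)=\frac12\int(\xi\cdot z)^2d\nu+O(\delta M^4)$. Taking $v=W_\circ-1$ in \eqref{J} gives
\[
\varphi\,b(W_\circ-1,1)=-a_0(\xi\cdot\phi^\infty,\xi\cdot\phi^\infty)+O(\e M^3).
\]
Testing \eqref{phi} with $\xi\cdot\phi^\infty$ shows that $\bar\psi(\xi)=\frac12\int(\xi\cdot z)^2d\nu-a_0(\xi\cdot\phi^\infty,\xi\cdot\phi^\infty)$. So \eqref{Y1} holds in all three cases.

{\bf Step 3: induction.}
Put $X_k=|p_k|+\|f_k\|_\V$. From \eqref{rec}, \eqref{Y0}, \eqref{Y1} and $N\le C\rho M^2$ we get
\[
X_1\le CM^3,\qquad|p_{k+1}|\le C\eta M^4X_k,\qquad X_{k+1}\le C\eta M^7X_k .
\]
Define residuals on $\V$ by $\mathcal R_0(v)=\langle1,v\rangle$ and $\mathcal R_k(v)=p_kY(1)\langle1,v\rangle-b(f_k,v)$. Then $|\mathcal R_n(v)|\le(C\eta M^7)^n\|v\|_\V$. Splitting $v$ into its mean and its mean-zero part and using \eqref{rec}, we find
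\[
\varphi\,q(p_kW_\circ+\varphi^{-1}f_k,v)=\mathcal R_{k-1}(v)-\mathcal R_k(v).
\]
Let $U$ solve $\varphi\,q(U,v)=\langle1,v\rangle$ for $v\in\V$, and put $\tilde E_n=U-\sum_{k=1}^n(p_kW_\circ+\varphi^{-1}f_k)$. Then $\varphi\,q(\tilde E_n,v)=\mathcal R_n(v)$. By Lemma \ref{l1}(3) and $\varphi\ge\lambda$,
\[
\|\tilde E_n\|_\V\le CM^2(C\eta M^7)^n .
\]
Apply Lemma \ref{bloch} on each cube $Q^k=Q_\e+2\pi k/\e$, $k\in\Z^d$. On $Q^k$ we have $M\ge c(1+|k|)$, so by Cauchy--Schwarz,
\[
\|u_\e-\tilde u_n^\e\|_2\le\sum_k\|\hat h\tilde E_n\|_{L^2(Q^k\times\T^d)}\le C\|M^d\hat h\tilde E_n\|_{L^2(\R^d\times\T^d)}\le(C\eta)^n\|h\|_{H^{7n+d+2}} .\qedhere
\]
\end{proof}

\subsection{Proofs of Examples}

\begin{proof}[Proof of Examples \ref{ex1}--\ref{ex3}]
Set $m=0$ in Examples \ref{ex1} and \ref{ex3}. Each kernel is radial. On $\{|z|>2\}$ it satisfies $j\asymp(\log|z|)^m|z|^{-d-\alpha}$ and $|\nabla j|\le Cj/|z|$. So $\tau(t)\le Ct$ by Lemma \ref{l1}(4).

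For small $t$, integration in polar coordinates gives $\Psi(t)\asymp t^\alpha|\log t|^m$ if $\alpha<2$, and $\Psi(t)\le Ct^{3/2}$ if $\alpha\ge2$. Thus $\rho(\e)\asymp\e+\Psi(\e)$, which gives the stated values. Condition \eqref{sob} follows from the form of $j$ near the origin. So Theorems \ref{thm1} and \ref{thm2} yield \eqref{exrate}.

Next we check the hypotheses of Theorem \ref{thm3}. By radial symmetry, for small $\theta$,
\[
\psi(\theta)\ge c|\theta|^2\int_{|z|\le1/|\theta|}|z|^2j(z)\,dz\ge c\Psi(|\theta|).
\]
The last step holds because the mass of $j$ outside a large ball is comparable to its mass on the adjacent inner dyadic annulus. So $\varphi\psi(\e\xi)\asymp1$ for $1\le|\xi|\le2$.

Now let $g=j-|z|^{-d-\alpha_0}$. This function is integrable, and its distributional derivative $\partial_1g$ is a finite measure with finite first moment. For $\xi_1\neq0$, integration by parts gives
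\[
\psi(\xi)=c|\xi|^{\alpha_0}+\int g+\frac1{\xi_1}\int\sin(\xi\cdot z)\,\partial_1g(dz).
\]
The last term is $C^1$, with gradient $O(1/\xi_1)$ for $\xi_1\ge1$. Since $\alpha_0>0$, we get $\partial_1\psi(2\pi k)>0$ for $k=(k_1,0,\dots,0)$ with $k_1$ large. Theorem \ref{thm3} therefore applies, for instance with a Gaussian $h$.

Finally, consider Example \ref{ex1} with $\alpha<2$ and $\varphi=\e^{-\alpha}$. The integrand in the definition of $\delta$ is supported in $\{|z|\le2\e\}$, and its integral is $O(\e^{2-\alpha})$. Also $\varphi\rho^2\asymp\e^{\alpha\wedge(2-\alpha)}$. Theorem \ref{thm6} gives the last assertion of that example.
\end{proof}

\section{Appendix}

For measurable $K$, the right side of \eqref{chi} is only a distribution. We therefore bound the generating function of the correctors, using the De Giorgi--Stampacchia truncation method.

\begin{proposition}\label{app}
Under \eqref{sob}, $\|\chi_k\|_\infty\le(Cr)^k$ for all $k\ge1$ and $\xi\in Q_\e$.
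\end{proposition}

\begin{proof}
By \eqref{sob} and the Sobolev embedding, there is $p\in(2,\infty)$ with $\|v\|_p\le C\|v\|_\V$.

{\bf Step 1.} Let $\zeta\in\mathbb C$ with $|\zeta||\theta|\le1$, let $f\in L^\infty(\T^d)$, and suppose that $u\in\V$ satisfies $(a_0+\zeta\dd)(u,v)=\langle f,v\rangle$ for all $v\in\V_0$. We claim that
\begin{equation}\label{dg}
\|u\|_\infty\le C(\|u\|_\V+\|f\|_\infty).
\end{equation}
After adding to $f$ a constant of size at most $C(\|u\|_\V+\|f\|_\infty)$, the equation holds for all $v\in\V$. We may then assume that $\|u\|_\V+\|f\|_\infty\le1$.

For $t\ge1$ put $A_t=\{|u|>t\}$, $\eta=(1-t/|u|)_+$ and $v=v_t=\eta u$. The number $u-v$ is the nearest point to $u$ in the closed disc of radius $t$. By convexity of the disc,
\[
{\rm Re}\,(u'-u)\overline{(v'-v)}\ge|v'-v|^2 .
\]
In particular $v\in\V$.

Suppose that $|u|\le|u'|$. Then $\eta\le\eta'$ and ${\rm Re}\,(u'-u)\bar u'\ge0$. So the identity $v'-v=\eta(u'-u)+(\eta'-\eta)u'$ gives $|v'-v|\ge\eta|u'-u|$. Consequently
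\[
|u'\bar v-u\bar v'|\le|u'-u|\,\eta|u|+|u||v'-v|\le2|u||v'-v| .
\]
The right side vanishes unless $|u'|>t$. By symmetry, in all cases,
\[
|u'\bar v-u\bar v'|\le2\big(|u|\I_{\{|u|>t\}}+|u'|\I_{\{|u'|>t\}}\big)|v'-v| .
\]
Testing the equation with $v$ and using Cauchy--Schwarz, we obtain
\[
a_0(v,v)\le C\|u\I_{A_t}\|_2\,a_0(v,v)^{1/2}+\|v\|_1 .
\]
Since $t\ge1$, both $\|v\|_1$ and $\|v\|_2^2$ are at most $\|u\I_{A_t}\|_2^2$. Therefore $\|v_t\|_p\le C\|u\I_{A_t}\|_2$.

Let $T\ge1$, $t_l=T(2-2^{-l})$, $y_l=\|v_{t_l}\|_2$ and $\gamma=1-2/p$. On $A_{t_{l+1}}$ we have $|v_{t_l}|\ge2^{-l-1}T$, and hence $|u|\le2^{l+3}|v_{t_l}|$. The inequalities of H\"older and Chebyshev give
\[
y_{l+1}\le\|v_{t_{l+1}}\|_p\,|A_{t_{l+1}}|^{\gamma/2}\le CT^{-\gamma}4^l\,y_l^{1+\gamma}.
\]
We have $y_0\le1$. If $T^\gamma\ge C4^{1/\gamma}$, induction gives $y_l\le4^{-l/\gamma}$. Thus $|u|\le2T$ a.e., which proves \eqref{dg}.

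{\bf Step 2.} Let $|\zeta|\le c_1/r$ with $c_1$ small. By Lemma \ref{lb}(1), the forms $a_0+\zeta\dd$ and $a_0+\zeta b$ are uniformly coercive on $\V_0$. By Lemma \ref{schur}(2), the series $W(\zeta)=\sum_{k\ge0}\zeta^k\chi_k$ converges in $\V$. By \eqref{chi}, its sum is the unique element of $1+\V_0$ with $(a_0+\zeta b)(W(\zeta),v)=0$ for all $v\in\V_0$.

Put $u_0=1$, and use the Lax--Milgram lemma to define $u_{l+1}\in1+\V_0$ by
\[
(a_0+\zeta\dd)(u_{l+1},v)=-\zeta\langle Bu_l,v\rangle,\qquad v\in\V_0 .
\]
Coercivity, \eqref{dg} and Lemma \ref{lb}(1) give $\|u_1\|_\V+\|u_1\|_\infty\le C$. For $l\ge1$ they give
\[
\|u_{l+1}-u_l\|_\V+\|u_{l+1}-u_l\|_\infty\le Cc_1\|u_l-u_{l-1}\|_\infty .
\]
If $Cc_1\le1/2$, then $u_l$ converges in $\V\cap L^\infty$. By uniqueness the limit is $W(\zeta)$, so $\|W(\zeta)\|_\infty\le C$.

For $g\in L^2(\T^d)$, apply Cauchy's estimate to the holomorphic function $\zeta\mapsto\langle W(\zeta),g\rangle$. This gives $|\langle\chi_k,g\rangle|\le C(r/c_1)^k\|g\|_1$, and the proposition follows by duality.
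\end{proof}

\end{document}
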